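\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\en}{\mathfrak{e}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Id}{Id}

\begin{document}
\title{Hydrodynamic limit of interacting Brownian monolayers in a Stokes fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Brownian particles confined to a plane in a three-dimensional Stokes fluid. They interact through the fluid and through a superstable pair potential. At fixed density and fixed interaction range, we prove that on the ballistic time scale the empirical density converges, uniformly in time, to a Marangoni flow driven by the thermodynamic pressure. This establishes, without any closure assumption, the anomalous collective diffusion predicted for colloidal monolayers. The result covers the Rotne--Prager mobility and the many-body mobility of permeable spheres, and it needs no idiosyncratic noise. The same proof derives smooth solutions of the porous medium equation with fractional pressure, for every order $s\in(0,1)$ and dimension $d\ge2$.
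\end{abstract}

\noindent{\bf MSC2020 subject classification:} 60K35, 82C22, 76T20, 35R11.

\section{Introduction}

We derive the nonlocal transport equation
\begin{equation}\label{pde}
\partial_t\rho+\dv(\rho u)=0,\qquad u=-\kappa\nabla(-\Delta)^{-s}P(\rho),
\end{equation}
from Brownian dynamics at fixed density. Here $d\ge2$, $0<s<1$, and $P$ is the equilibrium pressure of the particles. In general, \eqref{pde} is the porous medium equation with fractional pressure \cite{BIK,CV}. For $d=2$ and $s=\frac12$ it is the equation of Marangoni flow, the spreading of an insoluble surfactant on a deep viscous fluid \cite{TSJ,ETS}.

The microscopic model consists of $N\asymp L^d$ particles $X=(x_1,\dots,x_N)$ in a torus of side $L$, moving by
\begin{equation}\label{sde}
dX=(-M\nabla H+\dv M)\,d\tau+\sqrt{2M}\,dW,\qquad H(X)=\sum_{i<j}V(x_i-x_j).
\end{equation}
The mobility matrix $M(X)$ gives the velocities that the solvent produces in response to forces on the particles. Temperature and viscosity are set to one. For particles held in a plane of a three-dimensional fluid, the blocks $M_{ij}$ decay like $|x_i-x_j|^{-1}$, and the flow is compressible within the plane. Density profiles are then expected to relax in a time of order $L$, instead of the time $L^2$ of Fick's law.

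Our main result proves this prediction and identifies the nonlinear limit as \eqref{pde}. The potential $V$ is fixed and may be singular and partly attractive. The density need not be small, provided that it stays in a one-phase region. The limit sees $V$ only through $P$, and $M$ only through its far field.

Our second result is a rate of convergence for the ideal monolayer, where $V=0$. For monolayers both results hold for all times, because smooth positive solutions of \eqref{pde} are global in that case.

\subsection{Related literature}

Bleibel, Dom\'inguez, G\"unther, Harting and Oettel \cite{Bleibel} found, in a mean-field model and in simulations, that the collective diffusion coefficient of a monolayer diverges like the inverse wave number. For related experiments see \cite{Lin}. Pel\'aez et al.\ \cite{Pelaez}, building on \cite{DV}, studied \eqref{sde} with $V=0$ by formal and numerical methods. They point out that interacting particles call for closures that are very hard to justify mathematically. Both \cite{Bleibel} and \cite{Pelaez} expect near-field hydrodynamics not to change the effect. Theorem \ref{main} settles these two points at leading order for the potentials and mobilities described below. We know of no earlier rigorous hydrodynamic limit for this system.

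The closest rigorous derivation of \eqref{pde} is due to Chen, Holzinger, J\"ungel and Zamponi \cite{CHJZ}. They use moderately interacting particles whose interaction radius shrinks logarithmically in $N$, and the nonlinearity is written into the drift. Their limit is a weak solution, reached along a subsequence. Here a particle has a bounded mean number of neighbours within the range of $V$, and the nonlinearity arises from local equilibrium. For linear $P$, equations of the form \eqref{pde} are also mean-field limits of Riesz gases \cite{Serfaty}. Exclusion processes with long jumps lead to a different fractional porous medium equation \cite{CPG}.

For $M=\Id$ the scaling is diffusive and the limit is $\partial_t\rho=\Delta P(\rho)$, as Varadhan proved in dimension one \cite{Var}. We use Yau's relative entropy method \cite{Yau}, a one-block estimate in the sense of \cite{GPV}, and a finite-volume form of the virial theorem used in \cite{Var,OVY}. There are two further difficulties. First, the current is long-range and many-body. We never average it locally, and use only upper bounds on the quadratic forms of $M$ and $M^{-1}$. Second, the noise may be a single random field shared by all particles, so that it degenerates when two of them meet.

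\subsection{Notation}

Let $\T_L=(\R/L\mathbb Z)^d$ and $\T=\T_1$. We write $x_{ij}$ for the shortest representative of $x_i-x_j$, and $d_i=\min_{j\ne i}|x_{ij}|$. The empirical measure on $\T$ is $\pi=L^{-d}\sum_i\delta_{x_i/L}$, and $\|\cdot\|_{BL}$ is the bounded Lipschitz norm. Fourier coefficients on $\T$ are written $\hat g(k)$, $k\in2\pi\mathbb Z^d$. For $F\in(\R^d)^N$ we put $\hat F(\xi)=\sum_jF_je^{-\mathrm i\xi\cdot x_j}$, $\xi\in\frac{2\pi}L\mathbb Z^d$.

For a configuration of $n$ points, set
\[
\en(X)=n+\sum_{i<j}\big(1+V^+(x_{ij})\big)\one_{|x_{ij}|\le2}.
\]
This controls the sum of the squared occupation numbers of cubes of diameter about one. Hence
\begin{equation}\label{cells}
\sum_{i,j}e^{-|x_{ij}|}\le C\en(X),\qquad n^2\le C\ell^d\en(X)\ \text{ if $X$ lies in a cube of side $\ell\ge1$}.
\end{equation}
The Gibbs measure on $\T_L^N$ is $\mu\propto e^{-H}dX$. For probability densities $f,\psi$ with respect to $\mu$, let $\Ent(f|\psi)=\int f\log(f/\psi)\,d\mu$. We often use the entropy inequality
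\[
\int\Phi f\,d\mu\le\Ent(f|\psi)+\log\int e^\Phi\psi\,d\mu .
\]

\subsection{Assumptions}

\begin{itemize}
\item[$(\mathbf A^V)$] The potential $V\in C^{1,1}_{loc}(\R^d\setminus\{0\})$ is even, bounded below, and zero for $|x|\ge1$. It satisfies
\[
|x||\nabla V|+|x|^2|\nabla^2V|\le C(1+V^+).
\]
It is superstable: $H\ge c_0\en-Cn$ for all finite configurations in $\R^d$, with $c_0>0$.
\end{itemize}
By periodic repetition, the last inequality also holds on $\T_L$ for $L>4$. Examples are the Weeks--Chandler--Andersen potential, the smoothly truncated Lennard-Jones potential (both for $d=2,3$), and any even $0\le V\in C^2$ of range one with $V(0)>0$.

Let $Z(D,n)=\frac1{n!}\int_{D^n}e^{-H}$. We use the existence of the thermodynamic limit \cite[\S3.4]{Ruelle}. There is a continuous convex function $a:[0,\infty)\to\R$ with $a(0)=0$ such that, for every parallelepiped $D$ and every $A<\infty$,
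\begin{equation}\label{thermo}
\lim_{\ell\to\infty}\ \sup_{n\le A|\ell D|}\Big|\frac{\log Z(\ell D,n)}{|\ell D|}+a\Big(\frac n{|\ell D|}\Big)\Big|=0 .
\end{equation}
\begin{itemize}
\item[$(\mathbf A^P)$] On an open interval $I\subset(0,\infty)$, the function $a$ is smooth and $a''>0$. There we define $P(\rho)=\rho a'(\rho)-a(\rho)\ge0$.
\end{itemize}
By the virial expansion, $(\mathbf A^P)$ always holds on some interval $(0,\rho_*)$ \cite[\S4.3]{Ruelle}.

The far field is described by a real, symmetric, positive definite matrix $O(\xi)$. It is even, smooth for $\xi\ne0$, homogeneous of degree $-2s$, and satisfies $O(\xi)\xi=\kappa|\xi|^{-2s}\xi$. Let $\cO$ be the associated Fourier multiplier on mean-zero fields on $\T$. Thus $u=-\cO\nabla P(\rho)$ in \eqref{pde}.
\begin{itemize}
\item[$(\mathbf A^M)$] The matrix $M(X)$ is symmetric and continuous in $X$. The following bounds hold uniformly in $L$, for all $X$ with distinct points.

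$(\mathbf A^M_i)$ For some nondecreasing $m:(0,\infty)\to(0,\infty)$,
\[F\cdot MF\ge\sum_im(d_i)|F_i|^2.\]

$(\mathbf A^M_{ii})$ For all $F$,
\[
F\cdot MF\le L^{-d}\sum_{0<|\xi|\le1}\hat F(\xi)^*O(\xi)\hat F(\xi)+C\sum_{i,j}e^{-|x_{ij}|}|F_i||F_j|.
\]

$(\mathbf A^M_{iii})$ There are $p_0\in\mathbb N$ and $\delta_L\to0$ such that, for every smooth mean-zero field $w$ on $\T$, the vector $v_i=w(x_i/L)$ satisfies
\[
v\cdot M^{-1}v\le L^{d-2s}\big(\langle w,\cO^{-1}w\rangle+\delta_L\|w\|_{C^{p_0}}^2\big).
\]
\end{itemize}
We check these conditions for the physical mobilities in Section \ref{examples}.

\subsection{Main theorems}

We begin with the limiting equation for monolayers. The next statement adapts the method of Kiselev, Nazarov and Volberg \cite{KNV} and is proved in Appendix \ref{appB}. For linear $P$, see \cite{CV2} for the regularity of weak solutions.

\begin{thm}\label{wp}
Let $d=2$ and $s=\frac12$, and assume $(\mathbf A^P)$. For every $\rho_0\in C^\infty(\T;I)$, equation \eqref{pde} has a unique global smooth solution. It takes values in $[\min\rho_0,\max\rho_0]$, satisfies $\sup_t\|\nabla\rho_t\|_\infty<\infty$, and converges uniformly to its mean as $t\to\infty$.
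\end{thm}

Let $\Theta=L^{2-2s}$, and let $f_t\mu$ be the law of \eqref{sde} at time $\tau=\Theta t$, in the sense of Definition \ref{def}. Given a solution $\rho$ of \eqref{pde}, put $\lambda_t=a'(\rho_t)$. The local Gibbs density $\psi_t$ is proportional to $\exp\sum_i\lambda_t(x_i/L)$. Define
\[
h(t)=L^{-d}\Ent(f_t|\psi_t),\qquad Y=\nabla\log(f_t/\psi_t),\qquad\cD(t)=\Theta L^{-d}\,\E[Y\cdot MY].
\]
Expectations are taken under $f_t\mu$. If the particles start in local equilibrium, then $h(0)=0$.

\begin{thm}\label{main}
Let $d\ge2$ and $0<s<1$, and assume $(\mathbf A^V)$, $(\mathbf A^P)$ and $(\mathbf A^M)$. Let $\rho\in C^\infty([0,T]\times\T;I)$ solve \eqref{pde}. If $N/L^d\to\int\rho_0$ and $h(0)\to0$ as $L\to\infty$, then
\[
\sup_{t\le T}h(t)+\int_0^T\cD(t)\,dt\longrightarrow0 .
\]
\end{thm}

\begin{thm}\label{ideal}
Let $d=2$, $s=\frac12$ and $V=0$, so that $P(\rho)=\rho$. Let $M$ be the Rotne--Prager mobility \eqref{rpy}. If $\rho_0$ is smooth and positive and $N=L^2\int\rho_0$, then for every $T$,
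\[
\sup_{t\le T}h(t)\le C_T\big(h(0)+N^{-1/2}\big).
\]
\end{thm}

\begin{cor}\label{emp}
Under the assumptions of Theorem \ref{main}, $\sup_{t\le T}\E\|\pi-\rho_t\|_{BL}\to0$. If $d=2$ and $s=\frac12$, then for every $\rho_0\in C^\infty(\T;I)$,
\[
\sup_{t\ge0}\big(h(t)+\E\|\pi-\rho_t\|_{BL}\big)\longrightarrow0 .
\]
\end{cor}

\begin{proof}
The block density $\varrho$ of Section \ref{proofmain} satisfies $\|\pi-\varrho\|_{BL}\le C\ell/L$. So the first claim follows from \eqref{L2}.

For the second, let $\bar\rho=\int\rho_0$ and $\epsilon_T=\sup_{t\ge T}\|\lambda_t-a'(\bar\rho)\|_\infty$. By Theorem \ref{wp}, $\epsilon_T\to0$. For $t\ge T$ we have $|\log\psi_t|\le2N\epsilon_T$. Since $\Ent(f_t|1)$ is nonincreasing, $h(t)\le h(T)+C\epsilon_T$. Letting $L\to\infty$ and then $T\to\infty$ gives $\sup_th(t)\to0$. Finally, \eqref{L2} holds uniformly in $t\ge0$, because its proof uses only the mass, the range and the Lipschitz constant of $\rho_t$.
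\end{proof}

\begin{rem}
Theorem \ref{main} gives no rate. It does not cover hard cores, and hence not rigid spheres with lubrication. It also excludes profiles that touch vacuum or cross a phase transition.
\end{rem}

\subsection{Application to some mobilities}\label{examples}

\paragraph{Particles in a common random field.} Suppose that
\begin{equation}\label{pair}
F\cdot MF=L^{-d}\sum_{\xi\ne0}\hat F(\xi)^*\cR(\xi)\hat F(\xi).
\end{equation}
The noise in \eqref{sde} is then one Gaussian field with spectrum $2\cR$, evaluated at the particles. Assume that $\cR$ is real, symmetric and even, and that for some integer $p\ge2$,
\begin{equation}\label{symbol}
\begin{gathered}
c(1+|\xi|)^{-p}\le\cR(\xi)\le O(\xi),\qquad\cR(\xi)\le C|\xi|^{-d-1},\\
|\xi|^{2s}\big(O(\xi)-\cR(\xi)\big)\to0\quad\text{as }\xi\to0 .
\end{gathered}
\end{equation}
For any $d$ and $s$, one may take $\cR=|\xi|^{-2s}(1+|\xi|^2)^{-d}\Id$.

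Condition $(\mathbf A^M_{ii})$ holds because $(1+|\xi|^2)^{-(d+1)/2}$ is a multiple of the Fourier transform of $e^{-|x|}$. If $w$ has mean zero and $v_i=w(x_i/L)$, completing the square in each mode gives
\begin{equation}\label{dual}
2v\cdot F-F\cdot MF\le L^d\sum_{k\ne0}\hat w(k)^*\cR(k/L)^{-1}\hat w(k).
\end{equation}
The matrices $L^{2s}\cR(k/L)^{-1}$ converge to $O(k)^{-1}$ and are bounded by $C|k|^p$. This gives $(\mathbf A^M_{iii})$.

For $(\mathbf A^M_i)$, take a smooth $\varphi$ supported in the unit ball, with $\varphi(0)=1$ and $\int\varphi=0$. Put $\sigma_i=\min(d_i,1)/2$ and $w(x/L)=\sum_iv_i\varphi((x-x_i)/\sigma_i)$. The supports are disjoint, so the right side of \eqref{dual} is at most $C\sum_i\sigma_i^{-2p}|v_i|^2$. Optimizing over $v$ yields $F\cdot MF\ge c\sum_i\sigma_i^{2p}|F_i|^2$.

\paragraph{The Rotne--Prager monolayer.} Let $d=2$ and let the fluid fill $\T_L\times\R$. A fluid velocity $U$ is admissible if it is divergence free, has finite Dirichlet energy, and has zero mean on each horizontal plane. Spread the horizontal force $F_i$ uniformly over the sphere of radius $b$ centred at $(x_i,0)$, and let $U[F]$ be the resulting admissible Stokes flow. The Rotne--Prager mobility is defined by $F\cdot MF=\|\nabla U[F]\|_2^2$; see \cite{Pelaez}. It has the form \eqref{pair}, with
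\begin{equation}\label{rpy}
\cR(\xi)=\frac1{2\pi}\int_\R\Big(\frac{\sin b|\Xi|}{b|\Xi|}\Big)^2\Big(\Id-\frac{\xi\otimes\xi}{|\Xi|^2}\Big)\frac{d\xi_3}{|\Xi|^2},\qquad\Xi=(\xi,\xi_3).
\end{equation}
Letting $b\to0$ gives
\[
O(\xi)=\frac{\Id}{2|\xi|}-\frac{\xi\otimes\xi}{4|\xi|^3},\qquad s=\frac12,\qquad\kappa=\frac14 .
\]
From \eqref{rpy} we get $0\le O-\cR\le C$ and $\cR\le C|\xi|^{-3}$. Restricting the integral to $\xi_3\ge1+|\xi|$ gives $\cR\ge c(1+|\xi|)^{-3}$. So \eqref{symbol} holds.

Linearizing \eqref{pde} at a constant $\bar\rho$ gives the collective diffusion coefficient $\bar\rho P'(\bar\rho)/(4|\xi|)$. This is the divergence predicted in \cite{Bleibel}.

We can also identify the flow of the solvent. For a mean-zero field $w$ on $\T$, let $U^w$ be the Stokes flow on $\T\times\R$ driven by the planar force density $\cO^{-1}w$. Its trace on the plane is $(w,0)$ and its energy is $\langle w,\cO^{-1}w\rangle$. Its modes are affine functions of $|k||x_3|$ times $e^{-|k||x_3|}$, so $\|\nabla U^w\|_\infty\le C\|w\|_{C^4}$. For $w=u_t$ the force density is $-\nabla P(\rho_t)$, which is the Marangoni stress.

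\begin{cor}
In Theorem \ref{main}, let $M$ be the Rotne--Prager mobility. Then the flow generated by the potential and Brownian forces $-\nabla\log f_t$ satisfies
\[
\frac1L\int_0^T\E\big\|\nabla\big(U[-\nabla\log f_t]-U^{u_t}(\cdot/L)\big)\big\|_2^2\,dt\longrightarrow0 .
\]
\end{cor}

\begin{proof}
Write $\nabla\log f_t=Y+G$ with $G=\nabla\log\psi_t$. We have $L^{-1}\E\|\nabla U[Y]\|_2^2=\cD$. Expanding the square gives
\[
L^{-1}\big\|\nabla\big(U[G]+U^{u_t}(\cdot/L)\big)\big\|_2^2=\cM+O(L^{-1}),
\]
with $\cM$ defined in \eqref{defM}. Now use \eqref{Mbound} and Theorem \ref{main}.
\end{proof}

\paragraph{Permeable spheres with many-body hydrodynamics.} Let $\mathsf b_i$ be the ball of radius $b$ centred at $(x_i,0)$, and let $\alpha>0$. The Debye--Bueche model \cite{DB} is given by
\[
v\cdot M^{-1}v=\inf_{U,\,\omega_i\in\R^3}\Big\{\|\nabla U\|_2^2+\alpha\sum_i\int_{\mathsf b_i}\big|U(y)-v_i-\omega_i\times(y-x_i)\big|^2dy\Big\},
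\]
where $U$ is admissible. This mobility contains all multiple reflections between the particles.

The choice $U=0$, $\omega_i=0$ gives $(\mathbf A^M_i)$. The choice $U=U^w(\cdot/L)$, $\omega_i=0$ gives $(\mathbf A^M_{iii})$ with $\delta_L=C/L$. By Jensen's inequality, each integral is at least $|\mathsf b_i||\bar U_i-v_i|^2$, where $\bar U_i$ is the average of $U$ over $\mathsf b_i$. By duality,
\[
F\cdot MF\le C|F|^2+\sup_U\Big\{2\sum_iF_i\cdot\bar U_i-\|\nabla U\|_2^2\Big\}.
\]
The supremum is given by \eqref{pair} and \eqref{rpy}, with the form factor of the ball in place of that of the sphere. It obeys the same upper bounds, so $(\mathbf A^M_{ii})$ holds. The limit therefore depends on neither $\alpha$ nor $b$.

\subsection{Heuristic deduction}

This subsection is formal and is not used in the proofs. In local equilibrium, each particle feels the thermodynamic force $-L^{-1}\nabla\lambda$. Since $\rho\nabla\lambda=\nabla P(\rho)$, the force density is $-L^{-1}\nabla P(\rho)$. At wave numbers of order $1/L$, the mobility acts as $L^{2s}\cO$. The particles thus move with velocity $L^{2s-1}u$ and cross the torus in a time $L^{2-2s}$. The near field adds velocities of order $L^{-1}$, which are negligible.

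\subsection{Definition of solution}

Because $V$ may be singular and $M$ is only continuous, we define \eqref{sde} through the form
\[
\mathcal E(g,g)=\int\nabla g\cdot M\nabla g\,d\mu,\qquad g\in C^\infty(\T_L^N).
\]
The configurations with distinct points form an open set of full measure. On this set, $M$ and the density of $\mu$ are continuous and positive. Hence $\mathcal E$ is closable. Functions in the domain of the closure are in $W^{1,2}_{loc}$ there, and the same formula holds for them. The closure is a regular, strongly local Dirichlet form, and so defines a conservative diffusion with semigroup $\mathsf P_\tau$ \cite{FOT}.

\begin{defn}\label{def}
A solution of \eqref{sde} is this diffusion started from a law $f_0\mu$, where $f_0$ and $1/f_0$ are bounded. The bounds may depend on $L$. We set $f_t=\mathsf P_{\Theta t}f_0$.
\end{defn}

The density $f_t$ has the same bounds as $f_0$, and lies in the domain of the generator for $t>0$. With $F=\nabla\log f_t$, we therefore have
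\begin{equation}\label{diss}
\frac d{dt}\Ent(f_t|1)=-\Theta\,\E[F\cdot MF].
\end{equation}

\section{Proof of the main theorems}

\subsection{Proof of Theorem \ref{main}}\label{proofmain}

Fix a large integer $K$ and put $\ell=L/\lfloor L/K\rfloor$, which lies in $[K,K+1]$ for large $L$. Cut $\T_L$ into cubes $B$ of side $\ell$. Shift this grid by an independent uniform vector, and include the shift in $\E$.

Constants $C$ do not depend on $K$, $L$ or $t$. We write $o_K(1)$ for a quantity that depends only on $K$ and vanishes as $K\to\infty$. We write $o_L(1)$ for one that vanishes as $L\to\infty$ at fixed $K$, and $o(1)$ for a sum of the two. All errors are uniform in $t\in[0,T]$.

Let $n_B$, $H_B$ and $\en_B$ refer to the particles in $B$. Put $\varrho_B=n_B/\ell^d$, and let $\varrho$ be the function on $\T$ that equals $\varrho_B$ on $B/L$. Let $\rho_B$, $\lambda_B$ and $\nabla u_B$ be the values at the centre of $B/L$. We call $B$ \emph{good} if $n_B\le A\ell^d$ and $\en_B\le R_K$. Set
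\[
\Gamma_B=\begin{cases}\ell^d(\varrho_B-\rho_B)^2&\text{if $B$ is good},\\ \ell^d+\en_B&\text{otherwise},\end{cases}
\qquad Z_t=\frac1{N!}\int e^{\sum_i\lambda_t(x_i/L)-H}dX .
\]
We need the following static estimates, proved in Appendix \ref{appA}.

\begin{lem}\label{static}
Let $A$ be a large constant, and let $R_K$ be large enough in terms of $K$. Then, for $0<r<\frac12$:
\begin{enumerate}
\item[(a)] $\E\,\en\le CL^d$ and $\E\,\#\{i:d_i<r\}\le CL^d/|\log r|$;
\item[(b)] $L^{-d}\log Z_t=\int_\T P(\rho_t)+o_L(1)$;
\item[(c)] $L^{-d}\,\E\sum_B\Gamma_B\le Ch(t)+o(1)$.
\end{enumerate}
\end{lem}

The grid separates a pair at distance at most $2$ with probability at most $C/K$. Hence
\begin{equation}\label{bdry}
\E\Big[\en-\sum_B\en_B\Big]\le CL^d/K .
\end{equation}
By \eqref{cells}, every block satisfies $\ell^d(\varrho_B-\rho_B)^2\le C\Gamma_B$. Therefore
\begin{equation}\label{L2}
\E\|\varrho-\rho_t\|_{L^2(\T)}^2\le Ch(t)+o(1).
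\end{equation}

\paragraph{Entropy production.} Put
\[
F=\nabla\log f_t,\qquad G_i=L^{-1}\nabla\lambda_t(x_i/L),\qquad v_i=L^{2s-1}u_t(x_i/L),
\]
so that $Y=F-G$. By \eqref{diss} and the equation for $f_t$,
\[
L^dh'=-\Theta\,\E[F\cdot MY]-\E\sum_i\partial_t\lambda(x_i/L)+(\log Z_t)' .
\]
We add and subtract the macroscopic velocity $v$:
\begin{align*}
-F\cdot MY&=-Y\cdot MY+v\cdot Y-(v+MG)\cdot Y\\
&\le-\tfrac12Y\cdot MY+v\cdot Y+\tfrac12(v+MG)\cdot M^{-1}(v+MG).
\end{align*}
Next, we integrate by parts:
\[
\E[v\cdot F]=\int v\cdot\nabla f_t\,d\mu=-\E[\dv v-v\cdot\nabla H].
\]
This holds for smooth $f_t$, since $e^{-H}\in W^{1,1}$ when $d\ge2$. It extends to the form domain, because $v\cdot M^{-1}v$ is bounded and $v\cdot\nabla H\in L^2(\mu)$. As $\Theta v_i=Lu(x_i/L)$, we obtain
\begin{equation}\label{prod}
h'+\tfrac12\cD\le\tfrac12I_1+I_2+L^{-d}(\log Z_t)',
\end{equation}
where
\begin{align*}
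I_1&=\Theta L^{-d}\,\E\big[(v+MG)\cdot M^{-1}(v+MG)\big],\\
I_2&=L^{-d}\,\E\Big[L\sum_{i<j}\nabla V(x_{ij})\cdot\big(u(x_i/L)-u(x_j/L)\big)\\
&\hspace{3cm}-\sum_i(\dv u+\partial_t\lambda+u\cdot\nabla\lambda)(x_i/L)\Big].
\end{align*}

\paragraph{The term $I_1$.} By $(\mathbf A^M_{iii})$, we have $I_1\le\E\cM+o_L(1)$, where
\begin{equation}\label{defM}
\cM=\Theta L^{-d}\big(G\cdot MG+2v\cdot G\big)+\langle u,\cO^{-1}u\rangle .
\end{equation}
Let $g=\pi\nabla\lambda$ and $g_0=\rho\nabla\lambda=\nabla P(\rho)$. Since $u=-\cO g_0$, the last two terms in \eqref{defM} sum to
\[
-2\langle g,\cO g_0\rangle+\langle g_0,\cO g_0\rangle .
\]
Fix $k_0\ge1$. As $|\hat g|\le C$ and $g_0$ is smooth, keeping only the modes $|k|\le k_0$ here costs at most $Ck_0^{-2s}$.

For the first term in \eqref{defM}, we use $(\mathbf A^M_{ii})$ and $\hat G(k/L)=L^{d-1}\hat g(k)$. For $k_0/L<|\xi|\le1$ we have $O(\xi)\le C(L/k_0)^{2s}e^{-|\xi|^2}$. Poisson summation and \eqref{cells} give
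\[
L^{-d}\sum_\xi e^{-|\xi|^2}|\hat G(\xi)|^2\le C\sum_{i,j}e^{-|x_{ij}|}|G_i||G_j|\le CL^{-2}\en .
\]
The low modes of the three terms form a square. So, for $L\ge k_0$,
\[
\cM\le\sum_{0<|k|\le k_0}(\hat g-\hat g_0)^*O(k)(\hat g-\hat g_0)+Ck_0^{-2s}(1+L^{-d}\en).
\]
In this finite sum we may replace $\pi$ by $\varrho$, with an error $o_L(1)$. The sum is then at most $C\|\varrho-\rho\|_{L^2}^2$, with $C$ independent of $k_0$. Since $k_0$ is arbitrary, Lemma \ref{static}(a) and \eqref{L2} yield
\begin{equation}\label{Mbound}
\E\cM\le Ch(t)+o(1).
\end{equation}

\paragraph{The term $I_2$.} Define the stress of a block and its linearization error by
\begin{gather*}
S_B=n_B\Id-\sum_{i<j,\ x_i,x_j\in B}\nabla V(x_{ij})\otimes x_{ij},\\
\Omega_B=S_B-\ell^d\big(P(\rho_B)+P'(\rho_B)(\varrho_B-\rho_B)\big)\Id .
\end{gather*}
By $(\mathbf A^V)$, $|\Omega_B|\le C(\ell^d+\en_B)$. Equation \eqref{pde} and the relation $P'=\rho a''$ imply
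\[
\partial_t\lambda+u\cdot\nabla\lambda=-P'(\rho)\dv u,\qquad
\frac d{dt}\int P(\rho)=\int\big(P(\rho)-\rho P'(\rho)\big)\dv u .
\]
In $I_2$, discard the pairs separated by the grid. By \eqref{bdry} this costs $C/K$. Freezing the smooth coefficients in each block costs $C\ell/L$. We find
\[
I_2+\frac d{dt}\int P(\rho)=-L^{-d}\,\E\sum_B\nabla u_B:\Omega_B+o(1).
\]
The right side is controlled by local equilibrium, as we show in Appendix \ref{appA}.

\begin{lem}\label{stress}
If $R_K$ is large enough, then for all $t\le T$,
\[
\int_0^tL^{-d}\Big|\E\sum_B\nabla u_B:\Omega_B\Big|\,dt'\le C\int_0^th\,dt'+o(1).
\]
\end{lem}

Integrate \eqref{prod} in time, and use \eqref{Mbound}, Lemma \ref{static}(b) and Lemma \ref{stress}. This gives
\[
h(t)+\frac12\int_0^t\cD\,dt'\le h(0)+C\int_0^th\,dt'+o(1).
\]
Apply Gr\"onwall's lemma, let $L\to\infty$, and then let $K\to\infty$. \qed

\subsection{Proof of Theorem \ref{ideal}}

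Here $\Theta=L$ and $\lambda=\log\rho$. The measure $\psi_t\mu$ is a product, as in the mean-field entropy method of \cite{JW}. The derivation of \eqref{prod} is unchanged. Now $I_2=0$ and $Z_t$ is constant, so
\[
h'+\tfrac12\cD\le\tfrac12I_1 .
\]
Without superstability the entropy does not control $I_1$, and we use the dissipation instead.

Let $\zeta=\pi-\rho$, which has mean zero. Define
\[
\varpi(k)=\frac1{(1+|k|)(1+|k|/L)^2},\qquad\|g\|_\pm^2=\sum_k\varpi(k)^{\mp1}|\hat g(k)|^2 .
\]
The norms $\|\cdot\|_+$ and $\|\cdot\|_-$ are dual. Since $\varpi(k+k')\le(1+|k'|)^3\varpi(k)$, we have $\|\zeta\nabla\lambda\|_-\le C\|\zeta\|_-$. The bounds on \eqref{rpy} show that $L^{-1}\cR(k/L)\asymp\varpi(k)\Id$ for $k\ne0$. So \eqref{dual} gives, for a mean-zero field $w$ and $\mathbf w=(w(x_i/L))_i$,
\begin{equation}\label{res}
L^{-1}\,\mathbf w\cdot M^{-1}\mathbf w\le C\|w\|_+^2 .
\end{equation}
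The vector $v+MG$ has this form, with Fourier coefficients
\[
L^{-1}\cR(k/L)\,\widehat{\zeta\nabla\lambda}(k)+\big(L^{-1}\cR(k/L)-O(k)\big)\widehat{\nabla\rho}(k),\qquad k\ne0 .
\]
The last bracket is bounded by $C/L$. Hence $I_1\le C\,\E\|\zeta\|_-^2+CL^{-2}$.

Now take the field $w$, depending on $X$, with $\hat w(k)=\mathrm i\varpi(k)k|k|^{-2}\hat\zeta(k)$ for $k\neq0$. Then $\mathbf w$ is $C^1$ in $X$, and
\[
-\langle\zeta,\dv w\rangle=\|\zeta\|_-^2,\qquad\|w\|_+^2\le\sum_{k\ne0}|k|^{-3}|\hat\zeta(k)|^2 .
\]
Integrate by parts in $X$ and use $\langle\rho,\dv w+w\cdot\nabla\lambda\rangle=0$. This gives
\[
L^{-1}\E[\mathbf w\cdot Y]=\E\big[\|\zeta\|_-^2-\langle\zeta\nabla\lambda,w\rangle\big]-NL^{-4}\sum_{k\ne0}\varpi(k).
\]
The last term comes from differentiating $\hat\zeta$, and it is at most $C/L$. By \eqref{res} and the Cauchy--Schwarz and Young inequalities,
\[
\E\|\zeta\|_-^2\le C\big(\cD\,\E\|w\|_+^2\big)^{1/2}+C\,\E\|w\|_+^2+C/L .
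\]
Hoeffding's inequality gives $\int e^{cL^2|\hat\zeta(k)|^2}\psi_t\,d\mu\le2$ for each $k$. By the entropy inequality, $\E|\hat\zeta(k)|^2\le C(h+L^{-2})$. Since $\sum|k|^{-3}<\infty$, the same bound holds for $\E\|w\|_+^2$. Thus $I_1\le\cD+Ch+C/L$, and so $h'\le Ch+C/L$. Gr\"onwall's lemma concludes the proof. \qed

\appendix

\section{Static estimates and local equilibrium}\label{appA}

Let $I_0\subset I$ be the compact range of $\rho$. For a block $B$, let $B^-$ be the concentric cube of side $\ell-2$. Particles in $B^-$ do not interact with particles outside $B$.

\begin{proof}[Proof of Lemma \ref{static}]
Choose integers $n_B$ with sum $N$ and $|n_B-\ell^d\rho_B|\le2$, which is possible for large $L$. Restrict the integral defining $Z_t$ to configurations with $n_B$ points in each $B^-$. By \eqref{thermo},
\begin{equation}\label{lower}
\begin{split}
L^{-d}\log Z_t&\ge L^{-d}\sum_B\big(\lambda_Bn_B+\log Z(B^-,n_B)\big)-o_L(1)\\
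&\ge\int P(\rho_t)-o(1).
\end{split}
\end{equation}

The rest of the proof applies to any density $f$ with $\Ent(f|1)\le CL^d$. Since $|\log\psi_t|\le CL^d$, this includes $\psi_t$ and $f_0$. By \eqref{diss} it also includes $f_t$.

By \eqref{lower} and superstability, the density of $\mu$ with respect to the uniform law is at most $\exp(CL^d-c_0\en)$. Let $k_r$ count the indices $i$ for which $|x_{ij}|<r$ for some $j<i$. Under the uniform law, successive conditioning bounds the mean of $e^{\beta k_r}$ by $(1+Ce^\beta r^d)^N$. With $\beta=d|\log r|$, the entropy inequality gives
\[
\E\big[c_0\en+\beta k_r\big]\le CL^d .
\]
The particles not counted by $k_r$ are $r$-separated. Hence $\#\{i:d_i<r\}\le Ck_r$, and (a) follows. In particular, \eqref{bdry} holds for $f$.

For $0<\gamma\le\min(1,c_0/2)$, consider
\[
\Xi_B=\sum_{n\ge0}\frac{e^{\lambda_Bn}}{n!}\int_{B^n}e^{\gamma\Gamma_B-H_B}.
\]
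By superstability, the terms with $n>A\ell^d$ contribute at most
\[
e^{\ell^d}\sum_{n>A\ell^d}\frac{(C\ell^d)^n}{n!}.
\]
We fix $A$ so that this is at most $1$. The remaining configurations that are not good contribute at most $C_Ke^{-c_0R_K/2}$, which is at most $1$ for large $R_K$.

Since $a$ is convex and $a''>0$ near $I_0$, we can fix $\gamma$ so that
\[
\gamma(z-\rho)^2\le a(z)-a(\rho)-a'(\rho)(z-\rho),\qquad z\in[0,A],\ \rho\in I_0 .
\]
By \eqref{thermo}, the good configurations with a given $n$ then contribute at most $\exp(\ell^d(P(\rho_B)+o_K(1)))$. As $P\ge0$, we conclude that
\[
\log\Xi_B\le\ell^d\big(P(\rho_B)+o_K(1)\big).
\]

For a fixed grid, apply the entropy inequality with
\[
\Phi=\gamma\sum_B\Gamma_B+H-\sum_BH_B .
\]
The interactions between blocks cancel in the exponent. Dropping the constraint $\sum_Bn_B=N$ therefore gives
\[
Z_t\int e^\Phi\psi_t\,d\mu\le e^{CN\ell/L}\prod_B\Xi_B .
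\]
Now average over the grid, and bound $H-\sum_BH_B$ by \eqref{bdry}. We obtain
\[
\gamma L^{-d}\,\E\sum_B\Gamma_B\le L^{-d}\Ent(f|\psi_t)-L^{-d}\log Z_t+\int P(\rho_t)+o(1).
\]
The choice $f=\psi_t$ and \eqref{lower} prove (b), whose terms do not depend on $K$. The choice $f=f_t$ then proves (c).
\end{proof}

Let $\mathcal G_B$ be generated by the set of labels of the particles in $B$ and by the positions of all other particles. Under $\mu$, the law of the $n=n_B$ particles in $B$, given $\mathcal G_B$, is
\[
\nu\propto e^{-H_B-W_B}\,dX\quad\text{on }B^n,
\]
where $W_B$ is their interaction with the outside. Let $w_B$ count the pairs at distance at most $1$ with exactly one member in $B$. Then $W_B\ge-C_1w_B$. Whatever the outside configuration, the partition function satisfies
\begin{equation}\label{corridor}
Z_\nu:=\frac1{n!}\int_{B^n}e^{-H_B-W_B}\ge Z(B^-,n).
\end{equation}

\begin{lem}\label{virial}
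If $R_K$ is large enough, then for every $n$ and every outside configuration,
\[
\big|\E_\nu[\Omega_B\one_{\rm good}]\big|\le C\ell^d(\varrho_B-\rho_B)^2+o_K(1)\ell^d+CK^{1/2}\,\E_\nu w_B .
\]
\end{lem}

\begin{proof}
We may assume $n\le A\ell^d$. Superstability, \eqref{corridor} and \eqref{thermo} give
\[
\E_\nu\exp(c_0\en_B-C_1w_B)\le e^{C\ell^d}.
\]
From this we deduce, for large $R_K$,
\begin{equation}\label{can}
\E_\nu\en_B\le C(\ell^d+\E_\nu w_B),\qquad
\E_\nu\big[(\ell^d+\en_B)\one_{\en_B>R_K}\big]\le1+C\,\E_\nu w_B .
\end{equation}
The first bound is Jensen's inequality. For the second, take $R_K\ge\ell^d$ and distinguish the cases $C_1w_B\le c_0\en_B/2$ and $C_1w_B>c_0\en_B/2$.

By the second bound, it is enough to estimate $\E_\nu\Omega_B$. Let $I_1\subset I$ be a compact interval containing $I_0$ in its interior. If $\varrho_B\notin I_1$, then $|\varrho_B-\rho_B|\ge c$, and the first bound proves the claim.

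Suppose that $\varrho_B\in I_1$. Let $\mathsf T=\Id+\epsilon E$, where $\epsilon>0$ is small and $\pm E$ is a matrix unit. Along the segment from $x$ to $\mathsf Tx$, assumption $(\mathbf A^V)$ and Gr\"onwall's lemma bound $1+V^+$ by $C(1+V^+(x))$. So Taylor's formula gives
\[
n\log\det\mathsf T-H(\mathsf TX)+H(X)\ge\epsilon E:S_B-C\epsilon^2\en_B .
\]
A change of variables shows that
\[
Z(\mathsf TB,n)=(\det\mathsf T)^nZ_\nu\,\E_\nu\,e^{-H(\mathsf TX)+H(X)+W_B}.
\]
Jensen's inequality, \eqref{corridor} and \eqref{can} then give
\[
\epsilon E:\E_\nu S_B\le\log Z(\mathsf TB,n)-\log Z(B^-,n)+C\epsilon^2\ell^d+C\,\E_\nu w_B .
\]
For fixed $\epsilon$, by \eqref{thermo}, the difference of logarithms divided by $\ell^d$ equals
\[
a(\varrho_B)-\det\mathsf T\;a\Big(\frac{\varrho_B}{\det\mathsf T}\Big)+o_K(1)
=\epsilon P(\varrho_B)\operatorname{tr}E+O(\epsilon^2)+o_K(1).
\]
Divide by $\epsilon$ and use both signs of $E$. Then choose $\epsilon=\epsilon(K)\ge K^{-1/2}$ tending to zero slowly enough. This yields
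\[
\big|\E_\nu S_B-\ell^dP(\varrho_B)\Id\big|\le o_K(1)\ell^d+CK^{1/2}\,\E_\nu w_B .
\]
A Taylor expansion of $P$ on $I_1$ finishes the proof.
\end{proof}

\begin{lem}\label{oneblock}
Let $f_t^B=\E_\mu[f_t|\mathcal G_B]$. For fixed $K$, uniformly in the shift of the grid,
\[
L^{-d}\int_0^T\sum_B\|f_t-f_t^B\|_{L^1(\mu)}\,dt\longrightarrow0\qquad\text{as }L\to\infty .
\]
\end{lem}

\begin{proof}
Fix $Q\ge1$ and $0<\sigma<r<\frac12$. Let $n_B^+$ count the particles within distance $1$ of $B$, including those in $B$. This number is $\mathcal G_B$-measurable, and at most $2^dN/Q$ blocks have $n_B^+>Q$.

Condition on $\mathcal G_B$, with $n_B^+\le Q$. Let $\mathcal A_\sigma\subset B^n$ be the set on which $d_i\ge\sigma$ for all particles in $B$. By \eqref{corridor}, the Lebesgue density of $\nu$ is at most $C_{K,Q}$. On $\mathcal A_\sigma$ it is at least $c_{K,Q,\sigma}>0$.

Call $X,X'\in B^n$ \emph{linked} if the segment $[X,X']$ lies in $\mathcal A_\sigma$. Let $X\in\mathcal A_r$, and suppose that $X'$ is not linked to $X$. Then some difference $x_i'-x_j'$ lies in a cone with apex $x_i-x_j$ and opening at most $C\sigma/r$. Here $j$ may be an outside particle, with $x_j'=x_j$. Since $d\ge2$, such $X'$ have $\nu$-measure at most $C_{K,Q}\,\sigma/r$.

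For almost every linked pair, we bound $|f_t(X)-f_t(X')|$ by the integral of the gradient along $(1-\theta)X+\theta X'$. We then change variables in $X$ for $\theta\le\frac12$, and in $X'$ for $\theta>\frac12$. For the other pairs we use the bound $f_t(X)+f_t(X')$ and symmetry. Thus
\begin{align*}
\int|f_t-f_t^B|\,d\nu&\le\iint|f_t(X)-f_t(X')|\,d\nu\,d\nu\\
&\le C_{K,Q,\sigma}\int_{\mathcal A_\sigma}\sum_{x_i\in B}|\nabla_if_t|\,d\nu+2\int_{\mathcal A_r^c}f_t\,d\nu+C_{K,Q}\frac\sigma rf_t^B .
\end{align*}
Integrate over $\mathcal G_B$ and sum over the blocks. By $(\mathbf A^M_i)$,
\[
\E\sum_i|F_i|\one_{d_i\ge\sigma}\le\Big(\frac{N}{m(\sigma)}\,\E[F\cdot MF]\Big)^{1/2}.
\]
By \eqref{diss}, $\int_0^T\E[F\cdot MF]\,dt\le CL^d/\Theta$. With Lemma \ref{static}(a), the quantity in the statement is therefore at most
\[
C_{K,Q,\sigma}\,\Theta^{-1/2}+C_{K,Q}\frac\sigma r+\frac C{|\log r|}+\frac CQ .
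\]
Let $L\to\infty$, $\sigma\to0$, $r\to0$ and $Q\to\infty$, in this order.
\end{proof}

\begin{proof}[Proof of Lemma \ref{stress}]
If $B$ is not good, then $|\Omega_B|\le C\Gamma_B$. If it is good, then $|\Omega_B|\le C_K$. So the good blocks with $n_B^+>Q$ contribute at most $C_KL^d/Q$ in total.

On the event $\{n_B^+\le Q\}$ we replace $\Omega_B\one_{\rm good}$ by its $\nu$-expectation, at the cost $C_K\|f_t-f_t^B\|_{L^1(\mu)}$. We then apply Lemma \ref{virial}. On this event $w_B\le Q^2$, so we may replace $\E_\nu w_B$ by $w_B$, at the cost $Q^2\|f_t-f_t^B\|_{L^1(\mu)}$. Altogether,
\begin{align*}
\Big|\E\sum_B\nabla u_B:\Omega_B\Big|\le{}&C\,\E\sum_B\Gamma_B+o_K(1)L^d+CK^{1/2}\,\E\sum_Bw_B\\
&+\frac{C_KL^d}Q+C_{K,Q}\,\E\sum_B\|f_t-f_t^B\|_{L^1(\mu)} .
\end{align*}
By \eqref{bdry}, the third term is at most $CK^{-1/2}L^d$. Choose $Q=KC_K$ and integrate in time. Lemma \ref{static}(c) and Lemma \ref{oneblock} give the claim.
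\end{proof}

\section{Well-posedness of the limiting equation \eqref{pde}}\label{appB}

\begin{proof}[Proof of Theorem \ref{wp}]
Rescale time so that $\kappa=1$. Put $\Lambda=(-\Delta)^{1/2}$ and $q=P(\rho)$. Then \eqref{pde} becomes
\begin{equation}\label{qeq}
\partial_tq+u\cdot\nabla q+\chi(q)\Lambda q=0,\qquad u=-\nabla\Lambda^{-1}q,
\end{equation}
where $\chi(P(\rho))=\rho P'(\rho)$. Extend $\chi$ from the range of $q_0$ to a smooth function on $\R$, with $\chi\ge\chi_0>0$ and with $\chi$ and all its derivatives bounded. By the maximum principle, smooth solutions stay in the range of $q_0$.

\emph{Local existence and continuation.} Let $j\ge3$ be an integer. The inequality $2g\Lambda g\ge\Lambda(g^2)$ of \cite{CC} gives
\[
2\int\chi(q)\,g\Lambda g\ge\int g^2\Lambda\chi(q).
\]
Apply this to the derivatives $g$ of $q$, and use the Moser commutator estimates. We get
\[
\frac d{dt}\|q\|_{W^{j,2}}\le C\big\||\nabla q|+|\nabla u|+|\Lambda q|+|\Lambda\chi(q)|\big\|_\infty\|q\|_{W^{j,2}} .
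\]
By the logarithmic Sobolev bound for singular integrals, the sup norm is at most
\[
C(1+\|\nabla q\|_\infty)\log(2+\|q\|_{W^{j,2}}).
\]
These estimates remain valid, uniformly, when a viscosity $\epsilon\Delta q$ is added. Letting $\epsilon\to0$ gives a local smooth solution, which continues as long as $\|\nabla q\|_\infty$ stays bounded. The same energy argument in $L^2$, applied to the difference of two solutions, gives uniqueness.

\emph{Gradient bound.} Following \cite{KNV}, take $0<\gamma\ll\delta\ll1$. Define a continuous, concave, unbounded function $\omega$ by
\[
\omega(r)=r-r^{3/2}\quad(r\le\delta),\qquad\omega'(r)=\frac\gamma{r(4+\log(r/\delta))}\quad(r>\delta).
\]
Equation \eqref{qeq} is invariant under simultaneous dilation of space and time. After such a dilation, which changes the period, we have $|q_0(x)-q_0(y)|<\omega(|x-y|)$ for all $x\ne y$ in $\R^2$.

We use two facts from \cite{KNV}. They concern smooth periodic functions and do not depend on the equation.

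First, if the strict bound is ever lost, there is a first time at which $q$ still has modulus $\omega$ and $q(x)-q(y)=\omega(r)$ for some $r=|x-y|>0$. At that time $\partial_t(q(x)-q(y))\ge0$. The concave corner of $\omega$ excludes $r=\delta$.

Second, at such points the differences
\[
\mathsf U=|u\cdot\nabla q(x)-u\cdot\nabla q(y)|,\qquad\mathsf D=\Lambda q(x)-\Lambda q(y)
\]
satisfy, with absolute constants,
\begin{equation}\label{knv}
\begin{aligned}
\mathsf U&\le Cr\big(3+\log(\delta/r)\big),&\quad\mathsf D&\ge c\,r^{1/2},&&r<\delta,\\
\mathsf U&\le C\gamma\,\omega(r)/r,&\mathsf D&\ge c\,\omega(r)/r,&&r>\delta .
\end{aligned}
\end{equation}
The bound on $\mathsf U$ uses only the modulus of continuity of the Riesz transforms of $q$. Our velocity is a rotation of the one in \cite{KNV}, so it has the same modulus.

It remains to handle the variable coefficient $\chi(q)$. For every $z$,
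\[
q(x\pm z)-q(x)\le\omega(|x-y\pm z|)-\omega(r).
\]
By concavity, the sum of these two increments is at most $\omega'(r)|z|^2/r$. It is also at most $2(\omega(r+|z|)-\omega(r))$. In the formula
\[
-\Lambda q(x)=c\int_{\R^2}\frac{q(x+z)+q(x-z)-2q(x)}{|z|^3}\,dz,
\]
use the first bound for $|z|\le r$ and the second for $|z|>r$. Argue in the same way at $y$. This gives
\[
\max\big(-\Lambda q(x),\Lambda q(y)\big)\le\Upsilon(r):=C\Big(\omega'(r)+\int_r^\infty\frac{\omega'(\theta)}\theta\,d\theta\Big).
\]
Splitting off the smaller of the two coefficients, we conclude that
\[
\partial_t\big(q(x)-q(y)\big)\le\mathsf U-\chi_0\mathsf D+\big|\chi(q(x))-\chi(q(y))\big|\,\Upsilon(r).
\]

For $r<\delta$, we have $\Upsilon\le C(3+\log(\delta/r))$ and $|\chi(q(x))-\chi(q(y))|\le Cr$. By \eqref{knv}, the right side is then negative if $\delta$ is small. For $r>\delta$, we have $\Upsilon\le C\gamma/r$ and $\omega(r)\ge\delta/2$. The right side is then at most $(C\gamma/\delta-c\chi_0)\,\omega(r)/r$, which is negative if $\gamma$ is small. Both cases are contradictions.

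So the modulus $\omega$ is preserved. Hence $\nabla q$ is bounded uniformly in time, and the solution is global.

\emph{Convergence.} Return to the unit torus and let $\bar\rho=\int\rho_0$. On the range of $\rho$, both $P'$ and $a''$ are bounded above and below by positive constants. Hence $\int(a(\rho)-a(\bar\rho))\asymp\|\rho-\bar\rho\|_2^2$, and
\[
\frac d{dt}\int\big(a(\rho)-a(\bar\rho)\big)=-\langle q,\Lambda q\rangle\le-c\|\rho-\bar\rho\|_2^2 .
\]
Thus $\rho_t\to\bar\rho$ in $L^2$. By the gradient bound, the convergence is uniform.
\end{proof}

\end{document}
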